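\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Zer}{\mathrm{Zer}}
\newcommand{\jac}{\mathrm{jac}}
\newcommand{\Samp}{\mathrm{Samp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Roadmaps of algebraic sets over partly quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be an ordered subring of a real closed field $\R$, and let
$P=p(Q_1,\ldots,Q_s)\in\D[X_1,\ldots,X_k]$, where $p$ and the $Q_i$ have degree
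at most $d$, and the $Q_i$ have degree at most two in $X_{s+1},\ldots,X_k$. We
give a deterministic algorithm computing a roadmap of $\Zer(P,\R^k)$ with
$(s^{\log s}kd)^{O(s\log s)}$ operations in $\D$. For every fixed $c>0$ it can
also be run with $2^{O(s^{1+c})}(kd)^{O(s)}$ operations. For fixed $s$ this is
polynomial in the number of variables, with an exponent that is optimal up to a
constant factor, whereas the bounds for earlier roadmap algorithms are
exponential in $k$. Every polynomial has the above form with $s=k$, and then we
improve the bound $(k^{\log k}d)^{O(k\log^2k)}$ of Basu and Roy. No smoothness
or boundedness is assumed. As an application, for fixed $s$, two points of a
connected component lying in the unit ball are joined in it by a path whose
length and degree are polynomial in $k$ and $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\R$ is a real closed field and $\D\subset\R$ is an ordered domain.
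Given $P\in\D[X_1,\ldots,X_k]$, we want to count the connected components of its
zero set $V=\Zer(P,\R^k)$, and to join two given points of $V$ by a
semi-algebraic path in $V$ whenever this is possible. The words ``connected''
and ``component'' are meant in the semi-algebraic sense. The complexity of an
algorithm is its number of arithmetic operations and sign tests in $\D$. Since
the work of Canny \cite{Canny}, these problems have been solved by means of the
following object.

\begin{definition}
A \emph{roadmap} of a semi-algebraic set $S\subset\R^k$ is a semi-algebraic
subset $M\subset S$, with $\dim M\le1$, such that:
\begin{itemize}
\item $\mathrm{RM}_1$: $M$ meets each component of $S$ in a non-empty connected set;
\item $\mathrm{RM}_2$: for all $t\in\R$, $M$ meets each component of $S\cap\{X_1=t\}$.
\end{itemize}
\end{definition}

Let $d=\deg P$. A roadmap of $V$ was computed with complexity $d^{O(k^2)}$ in
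\cite{BPR00}, and with complexity $d^{O(k^{3/2})}$ in \cite{BRSS}, following the
baby-step giant-step scheme of \cite{SS11}. The best published bound for
arbitrary algebraic sets is that of Basu and Roy \cite[Theorem 1.2]{BR}. Their
divide-and-conquer algorithm computes a roadmap through given points, described
by real univariate representations of degrees $D_i$, with complexity
\begin{equation}\label{eq:BR}
\Big(1+\sum_i D_i^{O(\log^2k)}\Big)(k^{\log k}d)^{O(k\log^2k)}.
\end{equation}
Under smoothness assumptions there are probabilistic algorithms of complexity
$(kd)^{O(k\log k)}$, due to Safey El Din and Schost \cite{SS17} in the bounded
case and to Pr\'ebet, Safey El Din and Schost \cite{PSS} in general.

All these bounds are exponential in $k$, even for an intersection of three
quadrics. Yet for a fixed number of quadrics, Barvinok proved polynomial bounds
for testing emptiness in the homogeneous case \cite{Bar93} and for the Betti
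numbers \cite{Bar97}. When $P=p(Q_1,\ldots,Q_s)$ with $Q_i$ quadratic, Grigoriev
and Pasechnik \cite{GP} compute a point in each component of $V$ with complexity
$(kd)^{O(s)}$. For sets defined by $s$ quadratic or partly quadratic
polynomials, the Betti numbers can be computed with complexity $(kd)^{2^{O(s)}}$
\cite{Basu,BPaR}. These last algorithms count the components but produce no
paths. We know of no earlier bound polynomial in $k$ even on the degree of a
connecting path.

In this paper we show that, in the exponent of the complexity of roadmaps, the
number of variables can be replaced by the parameter $s$ of the following
definition.

\begin{definition}
A polynomial map $Q=(Q_1,\ldots,Q_s):\R^k\to\R^s$ is \emph{partly quadratic} if
each $Q_i$ has total degree at most $2$ in the variables $X_j$, $j>s$.
\end{definition}

Our main result is the following. Logarithms are in base $2$, and the
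representation of curves is described in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $2\le s\le k$, $d\ge2$ and $L\ge1$ be integers, and put
\[
\Theta=\big(s^{Ls^{1/L}}kd\big)^{Ls}.
\]
There are deterministic algorithms which take as input a polynomial $p$ in $s$
variables and a partly quadratic map $Q:\R^k\to\R^s$, of degrees at most $d$ and
with coefficients in $\D$, and do the following for $V=\Zer(p(Q),\R^k)$.
\begin{itemize}
\item Given a finite set $\mathcal A\subset V$, described by real univariate
representations of degrees $D_i$, compute a roadmap of $V$ containing
$\mathcal A$, with complexity
\[
\Big(1+\sum_iD_i^{O(1)}\Big)\Theta^{O(1)}.
\]
\item Count the components of $V$, with complexity $\Theta^{O(1)}$.
\item Given two points of $V$, described by real univariate representations of
degrees $D_1,D_2$, decide whether they lie in the same component, and if so
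compute a path joining them in $V$, with complexity $(D_1D_2\Theta)^{O(1)}$.
\end{itemize}
The implied constants are absolute. Taking $L=\lceil\log s\rceil$, or
$L=\lceil2/c\rceil$ for a fixed $c>0$, the factor $\Theta^{O(1)}$ becomes
respectively
\begin{equation}\label{eq:two}
(s^{\log s}kd)^{O(s\log s)}\qquad\text{and}\qquad 2^{O(s^{1+c})}(kd)^{O(s)},
\end{equation}
where the constants in the second bound depend on $c$.
\end{theorem}

For $s=k$ there is no hypothesis on $P=p(Q)$, and the first bound in
\eqref{eq:two} removes a factor $\log k$ from the exponent of \eqref{eq:BR}. The
main gain is for small $s$. For $d$ polynomial in $k$, the complexity is
subexponential when $s\le k^{1-c}$, and polynomial when $s$ is fixed.

\begin{remark}\label{rem:sharp}
The exponent $O(s)$ cannot be lowered. The three quadratic equations
$\sum y_i^2=1$, $\sum iy_i^2=z$, $\sum i^2y_i^2=z^2$ in $z,y_1,\ldots,y_n$ imply
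$\sum(i-z)^2y_i^2=0$, and so have exactly $2n$ solutions. For fixed $s$,
products of such systems give $\Omega(k^{\lfloor s/3\rfloor})$ components. The
equations $\prod_{j=1}^d(X_i-j)=0$, $i\le s$, give $d^s$ components.

Nor can ``quadratic'' be replaced by ``cubic''. By the Cauchy--Schwarz
inequality, the three equations $\sum x_i^2=n$,
$\sum_{i<j}y_{ij}^2=\binom n2$, $\sum_{i<j}y_{ij}x_ix_j=\binom n2$ in $O(n^2)$
variables have exactly the $2^n$ solutions $x_i=\pm1$, $y_{ij}=x_ix_j$.

The ideal bound would be $(kd)^{O(s)}$ for all $s$. Theorem \ref{thm:main} gives
it when $s\le(\log kd)^{O(1)}$. We do not obtain it in the whole range.
\end{remark}

The key to Theorem \ref{thm:main} is a geometric statement. It says that
connectivity over a partly quadratic map is already visible on one explicit
polynomial image of a space of dimension $O(s)$.

\begin{theorem}\label{thm:reduction}
Let $Q:\R^k\to\R^s$ be partly quadratic of degree at most $d$, with coefficients
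in $\D$. One can compute, with complexity $(2skd)^{O(s)}$, a polynomial map
$\phi:\R^{\ell}\to\R^k$ of degree $O(skd)$, with $\ell\le16s+29$ and
$\phi(0)=0$, having the following properties for every open semi-algebraic set
$\Omega\subset\R^s$ and $U=Q^{-1}(\Omega)$.
\begin{enumerate}
\item The image of $\phi$ meets every component of $U$.
\item For $a,b\in U$ let
$\Phi_{a,b}(\alpha,\beta,w)=\alpha a+\beta b+\phi(w)$. Then $a$ and $b$ lie in
the same component of $U$ if and only if $(1,0,0)$ and $(0,1,0)$ lie in the same
component of $\Phi_{a,b}^{-1}(U)\subset\R\times\R\times\R^\ell$.
\end{enumerate}
\end{theorem}

D'Acunto and Kurdyka \cite{DK} bound the geodesic diameter of a component of $V$
inside the unit ball by $O(\deg P)^{k-1}$, and \cite[Theorem 1.5]{BR} bounds the
length and the degree of a path simultaneously. In our setting both become
polynomial in $k$.

\begin{theorem}\label{thm:geodesic}
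In Theorem \ref{thm:main} let $\R=\RR$, and let $C$ be a component of $V$ inside
the unit ball. Any two points of $C$ are joined in $C$ by a path of length
$\Theta^{O(1)}$ lying on an algebraic curve of degree $\Theta^{O(1)}$.
\end{theorem}

The proofs combine three ideas.
\begin{enumerate}
\item Following Agrachev \cite{Agrachev}, we study $Q$ through the quadratic
forms $\sum\lambda_iQ_i$, $|\lambda|=1$. For each $\lambda$ we move a given path
close to the span of the $O(s)$ lowest eigenvectors of this form, almost without
increasing the form. These eigenvectors have a common polynomial parametrization
with $O(s)$ parameters.
\item Each moved path satisfies only one inequality, and need not lie in $U$. We
extend the family of moved paths to the ball $|\lambda|\le1$, and extract from
it a single path in $U$ by Browder's fixed point theorem with a parameter. This
proves Theorem \ref{thm:reduction}.
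\item It remains to join two points of an open set in $O(s)$ variables. We use
the recursion on critical loci and fibers of \cite{SS11,BRSS,BR}, with the
covering by minors of \cite{BR}. Our sets stay open in smooth varieties, so the
recursion needs no new infinitesimals. We also arrange that the algebraic
degrees of the marked points grow only on passing to a fiber, which happens at
most $L$ times along a branch.
\end{enumerate}

Section \ref{sec:forms} treats families of quadratic forms, and Section
\ref{sec:reduction} proves Theorem \ref{thm:reduction}. Section
\ref{sec:connectivity} contains the connectivity results for open sets. The
algorithms, and the proofs of Theorems \ref{thm:main} and \ref{thm:geodesic},
are in Section \ref{sec:algorithm}.

\section{Families of quadratic forms}\label{sec:forms}

In this section we work over $\RR$.

\begin{notation}\label{not:psi}
Fix $n,\sigma\ge1$ and put $r=2\sigma+2$. Let $A$ be a symmetric $n\times n$
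matrix, let $\nu,h$ be univariate polynomials with $\deg\nu\le\sigma+1$ and
$\deg h\le2r$, and let $t,c\in\RR^{2r}$. We write $\Delta_\nu$ for the diagonal
matrix with entries $\nu(1),\ldots,\nu(n)$, and $W_t$ for the $n\times2r$ matrix
with columns $(1,t_i,\ldots,t_i^{n-1})$. We set
\[
\psi(A,\nu,h,t,c)=\mathrm{adj}\big(h(A+\Delta_\nu)\big)\,W_t\,c\in\RR^n,
\]
where $\mathrm{adj}$ is the adjugate matrix. This map is polynomial in all its
arguments, and linear in $c$.
\end{notation}

Let $K$ be a compact semi-algebraic set of dimension at most $\sigma$. Let
$A_\omega$ be a symmetric matrix and $y_\omega\in\RR^n$ a vector, both
continuous semi-algebraic functions of $\omega\in K$. Put
$q_\omega(z)=\la A_\omega z,z\ra$.

\begin{proposition}\label{prop:compress}
For every $\eta>0$ there are $\nu,t$, and continuous maps
$\omega\mapsto h_\omega$ and $\omega\mapsto c_\omega$, such that
$e_\omega=\psi(A_\omega,\nu,h_\omega,t,c_\omega)$ satisfies
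\[
q_\omega(\alpha y_\omega+\tau e_\omega)<q_\omega(y_\omega)+3\eta
\]
for all $\omega\in K$ and all $\alpha,\tau\in[0,1]$ with $\max(\alpha,\tau)=1$.
\end{proposition}

We first bound the multiplicities of the eigenvalues. A deformation with the
same purpose is used in \cite{GP}.

\begin{lemma}\label{lem:mult}
For a dense set of $\nu\in\RR^{\sigma+2}$, all eigenvalues of all the matrices
$A_\omega+\Delta_\nu$, $\omega\in K$, have multiplicity at most $\sigma+1$.
\end{lemma}

\begin{proof}
Fix $(\omega,\mu)\in K\times\RR$, and consider the algebraic set of those
$\nu\in\mathbb C^{\sigma+2}$ for which $A_\omega-\mu+\Delta_\nu$ has corank at
least $\sigma+2$. If it were unbounded, dividing by $|\nu|$ and passing to a
limit would give $\nu\ne0$ with $\Delta_\nu$ of corank at least $\sigma+2$. This
is impossible, since $\nu$ has at most $\sigma+1$ roots. So the set is bounded,
hence finite. As $(\omega,\mu)$ varies, its real points sweep out a
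semi-algebraic set of dimension at most $\sigma+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compress}]
We omit the subscript $\omega$. Choose $\nu$ as in Lemma \ref{lem:mult}, with
$\Delta_\nu$ positive definite and $\la\Delta_\nu y,y\ra<\eta$ on $K$. Let
$\tilde A=A+\Delta_\nu$, with quadratic form $\tilde q$. Since $q\le\tilde q$
and $\tilde q(y)<q(y)+\eta$, it suffices to obtain
\begin{equation}\label{eq:goal}
\tilde q(\alpha y+\tau e)<\tilde q(y)+2\eta
\qquad(\alpha,\tau\in[0,1],\ \max(\alpha,\tau)=1).
\end{equation}
Let $\mu_1\le\cdots\le\mu_n$ be the eigenvalues of $\tilde A$. They are
continuous semi-algebraic functions on $K$. Put
$\chi(T)=\prod_{i\le\min(r,n)}(T-\mu_i)$.

\smallskip
\emph{Step 1: there is a continuous $e$ satisfying \eqref{eq:goal} and
$\chi(\tilde A)e=0$.}
Let $\kappa=\min(\mu_r,0)$ if $n\ge r$, and $\kappa=0$ otherwise. Let $N$ be
obtained by applying the function $\mu\mapsto\max(\kappa-\mu,0)$ to $\tilde A$.
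It is continuous and semi-algebraic in $\omega$, and $\chi(\tilde A)N=0$.

Where $\kappa<0$, the rank of $N$ is at least $r-(\sigma+1)=\sigma+1$. So the
union of the affine spaces $\ker N-y$ over these $\omega$ has dimension less
than $n$. Choose $\xi\in\RR^n$ outside this union, so small that
\[
2C|\xi|^2<\eta,\qquad|\tilde q(y+\xi)-\tilde q(y)|<\eta\ \text{ on }K,
\]
where $C=\max_K\|\tilde A\|$. Put $v=N(y+\xi)$. This vector lies in the sum of
the negative eigenspaces, so $\tilde q(v)=-\varrho^2$ with $\varrho\ge0$, and
$\varrho>0$ if $v\neq0$. In an orthonormal eigenbasis one sees that
\[
\la\tilde A(y+\xi),v\ra\le0,\qquad|\tilde Av|^2\le C\varrho^2.
\]
Hence $\la\tilde Ay,v\ra\le\sqrt C|\xi|\varrho$. For $\alpha\in[0,1]$ and
$u\ge0$ we get
\begin{equation}\label{eq:est}
\tilde q(\alpha y+uv)\le\alpha^2\tilde q(y)+2u\sqrt C|\xi|\varrho-u^2\varrho^2
<\alpha^2\tilde q(y)+\eta-\tfrac12u^2\varrho^2 .
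\end{equation}
If $\alpha=1$ or $\tilde q(y)\ge-\eta$, the right-hand side is at most
$\tilde q(y)+2\eta$.

On the compact set $K'\subset K$ where $\tilde q(y)\le-\eta$, we have $v\ne0$.
Indeed, if $\kappa<0$ this holds by the choice of $\xi$. If $\kappa=0$, it holds
because $\tilde q(y+\xi)<0$, so that $y+\xi$ has a non-zero component in a
negative eigenspace. Thus there is a constant $M>0$ with
$\frac12M^2\varrho^2\ge-\tilde q(y)$ on $K'$. By \eqref{eq:est}, $e=Mv$
satisfies \eqref{eq:goal}.

\smallskip
\emph{Step 2: approximation of $e$.}
By compactness, \eqref{eq:goal} survives a uniformly small change of $e$. So it
is enough to approximate $e$ uniformly by maps of the required form.

The kernel of $\chi(\tilde A)$ has dimension at most $r+\sigma$. The unit
vectors of all these kernels form a semi-algebraic set of dimension at most
$r+2\sigma-1<2r$. A unit vector is orthogonal to all columns of $W_t$ for only
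finitely many $t\in\RR^{2r}$, because the $t_i$ must then be roots of a non-zero
polynomial. We can therefore fix $t$ so that, for every $\omega$, no non-zero
vector of $\ker\chi(\tilde A)$ is orthogonal to all columns of $W_t$.

As $\chi(\tilde A)$ is symmetric, this says that the linear map
$(c,z)\mapsto W_tc+\chi(\tilde A)z$ is onto for every $\omega$. Taking the
solution of least norm, we find continuous $c,z$ with
\[
e=W_tc+\chi(\tilde A)z .
\]
Let $h=\chi^2+\theta$ with $\theta>0$. Then $\theta h(\tilde A)^{-1}e=e$, and
$\|\theta h(\tilde A)^{-1}\chi(\tilde A)\|\le\sqrt\theta/2$. Therefore
\[
|e-\theta h(\tilde A)^{-1}W_tc|\le\tfrac12\sqrt\theta\,\max_K|z| .
\]
Finally
$\theta h(\tilde A)^{-1}W_tc=\psi(A,\nu,h,t,\theta c/\det h(\tilde A))$, and we
take $\theta$ small.
\end{proof}

\section{Reduction to few variables}\label{sec:reduction}

\subsection{Definition of $\phi$}
If $s\ge k$, Theorem \ref{thm:reduction} holds with $\phi$ the identity. So
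assume $s<k$. Write $x=(x',x'')\in\R^s\times\R^{k-s}$ and
$\hat x=(1,x'')\in\R^n$, where $n=k-s+1$. A general vector of $\R^n$ is written
$z=(z_0,z'')$. There are symmetric matrices $A_i(x')$, with polynomial entries
over $\D$, such that
\[
\la A_0z,z\ra=z_0^2,\qquad\la A_i(x')\hat x,\hat x\ra=2Q_i(x)\quad(1\le i\le s).
\]
For $\lambda\in\R^{s+1}$ put
\[
A(x',\lambda)=\sum_{i=0}^s\lambda_iA_i(x'),\qquad
\hat Q(x',z)=\big(\la A_i(x')z,z\ra\big)_{0\le i\le s}.
\]
Use Notation \ref{not:psi} with $\sigma=s+1$, and define, for $\xi,x'\in\R^s$,
\[
\phi(\xi,x',\lambda,\nu,h,t,c)=\big(\xi,\ \psi(A(x',\lambda),\nu,h,t,c)''\big).
\]
This map has $16s+29$ variables and degree $O(skd)$, and it vanishes when
$\xi=0$ and $c=0$. Using a division-free determinant algorithm, it is computed
by $(skd)^{O(s)}$ operations on polynomials with $(skd)^{O(s)}$ coefficients.

\subsection{Connectivity properties of $\phi$}
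Let $\mathbb B$ be the closed unit ball of $\RR^\sigma$. Browder's theorem
\cite{Browder} states that, for a continuous map
$T:\mathbb B\times[0,1]\to\mathbb B$, the set
$\{(\lambda,u)\mid T(\lambda,u)=\lambda\}$ has a subset which is connected in
the Euclidean topology and projects onto $[0,1]$.

\begin{lemma}\label{lem:browder}
Let $F:\mathbb B\times[0,1]\to\RR^\sigma$ be continuous, with
$\la\lambda,F(\lambda,u)\ra<0$ whenever $|\lambda|=1$. Then $F^{-1}(0)$ has a
topologically connected subset projecting onto $[0,1]$.
\end{lemma}

\begin{proof}
Let $T(\lambda,u)$ be the point of $\mathbb B$ nearest to
$\lambda+F(\lambda,u)$. At a fixed point, either $F=0$, or $|\lambda|=1$ and $F$
is a positive multiple of $\lambda$. The second case is excluded.
\end{proof}

\begin{remark}\label{rem:transfer}
In a semi-algebraic family defined over $\mathbb Z$, the relation ``$x$ and $y$
lie in the same component of a member'' is given by a formula that does not
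depend on the real closed field. This follows from Hardt's triviality theorem
\cite[Chapter 9]{BPR}. Hence, once the numbers and degrees of the polynomials
and the number of points are fixed, properties (1) and (2) of Theorem
\ref{thm:reduction} and Proposition \ref{prop:connect} below are first-order
statements. It suffices to prove them over $\RR$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
We take $\R=\RR$ and begin with (2). The ``if'' part is clear, since
$\Phi_{a,b}$ is continuous and sends the two points to $a$ and $b$.

Conversely, let $x(u)=(x'(u),x''(u))$, $u\in[0,1]$, be a semi-algebraic path in
$U$, equal to $a$ on $[0,\frac13]$ and to $b$ on $[\frac23,1]$. Choose
continuous functions $\alpha,\beta,\tau:[0,1]\to[0,1]$ such that $\alpha=0$ on
$[\frac13,1]$, $\beta=0$ on $[0,\frac23]$, and
\[
\max(\alpha+\beta,\tau)=1,\qquad\tau(0)=\tau(1)=0 .
\]
Then $\alpha\hat a+\beta\hat b=(\alpha+\beta)\hat x(u)$ for all $u$.

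Let $0<\eta<\frac13$. Apply Proposition \ref{prop:compress} on
$K=\partial\mathbb B\times[0,1]$, which has dimension $\sigma$, to the matrices
$A(x'(u),\lambda)$ and the vectors $\hat x(u)$. Extend the resulting maps $h$
and $c$ continuously to $\mathbb B\times[0,1]$, and define there
\begin{align*}
z(\lambda,u)&=\alpha\hat a+\beta\hat b+\psi\big(A(x'(u),\lambda),\nu,h,t,\tau c\big),\\
F(\lambda,u)&=\hat Q\big(x'(u),z(\lambda,u)\big)-\hat Q\big(x'(u),\hat x(u)\big)-3\eta\lambda .
\end{align*}
Proposition \ref{prop:compress} says exactly that $\la\lambda,F\ra<0$ for
$|\lambda|=1$. Let $\mathcal C$ be the connected set given by Lemma
\ref{lem:browder}. On $\mathcal C$ we have
\begin{equation}\label{eq:close}
\big|\hat Q(x'(u),z)-\hat Q(x'(u),\hat x(u))\big|\le3\eta .
\end{equation}
In particular $|z_0^2-1|\le3\eta$, so $z_0\ne0$. Define a continuous map
$\iota:\mathcal C\to\RR^{\ell+2}$ by
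\[
\iota(\lambda,u)=\Big(\frac\alpha{z_0},\ \frac\beta{z_0},\
x'(u)-\frac{\alpha a'+\beta b'}{z_0},\ x'(u),\ \lambda,\ \nu,\ h,\ t,\
\frac{\tau c}{z_0}\Big).
\]
Then $\Phi_{a,b}(\iota(\lambda,u))=(x'(u),z''/z_0)$. The value of $Q_i$ at this
point is $\la A_i(x'(u))z,z\ra/(2z_0^2)$. By \eqref{eq:close}, it differs from
$Q_i(x(u))$ by $O(\eta)$ as $\eta\to0$, with a constant depending only on the
path. The set $Q(x([0,1]))$ is compact and $\Omega$ is open. Hence
$\iota(\mathcal C)\subset\Phi_{a,b}^{-1}(U)$ for $\eta$ small.

At $u=0$ we have $z=\hat a$, so $\iota(\mathcal C)$ meets the affine subspace
$\{\alpha=1,\beta=0,\xi=0,c=0\}$. This subspace contains $(1,0,0)$ and is mapped
to $a$. The same argument applies at $u=1$ to $(0,1,0)$ and $b$. This proves
(2).

For (1), let $a\in U$. Repeat the construction with the constant path $x(u)=a$,
with $\beta=0$, and with $(\alpha,\tau)$ moving from $(1,0)$ to $(0,1)$ subject
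to $\max(\alpha,\tau)=1$. The connected set
$\Phi_{a,a}(\iota(\mathcal C))\subset U$ contains $a$. At $u=1$ it contains a
point of the image of $\phi$.
\end{proof}

\section{Critical points and connectivity}\label{sec:connectivity}

We now construct a curve joining given points of an open set
$\{g>0\}\subset\R^m$, $m\ge2$. The variables are $Y_1,\ldots,Y_m$, and $\pi_I$
is the projection to the coordinates indexed by $I\subset\{1,\ldots,m\}$. As in
\cite{BR}, $\Samp(S)$ denotes a finite subset of $S$ meeting all its components.

\subsection{Pieces and their critical loci}

\begin{definition}
For polynomials $f=(f_1,\ldots,f_{m-n})$ and $|I|=n$, let $\jac(f,I)$ be the
Jacobian determinant of $f$ with respect to the $Y_j$, $j\notin I$. A
\emph{piece} of dimension $n$ is a triple $(f,g,I)$, with $g$ a polynomial, such
that $\jac(f,I)$ has no zero on
\[
S=\{y\in\R^m\mid f(y)=0,\ g(y)>0\}.
\]
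\end{definition}

Thus $S$ is a manifold with local coordinates $Y_i$, $i\in I$. We write
$\partial_i$ for the corresponding partial derivatives on $S$. Fix a partition
$I=I_0\sqcup I_1$ and a finite set $\Sigma\subset\R^m$. For $x\in\R^m$, the
\emph{fiber}
\[
S_x=\{y\in S\mid\pi_{I_0}(y)=\pi_{I_0}(x)\}
\]
is the set of a piece with index set $I_1$, obtained by adding linear equations
to $f$. Put
\begin{gather*}
G_0=|Y|^2+\frac1g,\qquad G=G_0-\sum_{i\in I}w_iY_i,\\
S^0=\{y\in S\mid\partial_iG(y)=0\text{ for all }i\in I_1\}.
\end{gather*}
The sublevel sets $S_{G\le c}$ are closed and bounded. The set $S^0$ consists of
the critical points of $G$ on the fibers.

We choose the integers $w_i$ one after the other, starting with the indices in
$I_1$. We require $w_i$ to be a regular value of $\partial_iG_0$ on the
submanifold of $S$ defined by the earlier equations $\partial_jG_0=w_j$. For
$i\in I_1$ we require the same with $S_x$ in place of $S$, for each
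$x\in\Sigma$. By Sard's theorem, each step excludes only finitely many values.
This choice has three consequences:
\begin{itemize}
\item $G$ is a Morse function on $S$;
\item the equations $\partial_iG=0$, $i\in I_1$, cut out $S^0$ transversally in $S$;
\item $G$ is a Morse function on $S_x$ for each $x\in\Sigma$.
\end{itemize}

By Cramer's rule, $g^2\jac(f,I)\,\partial_iG$ is the restriction of a polynomial
to $S$. Let $f^0$ be the list $f$ followed by these polynomials for $i\in I_1$.
For each $J\subset\{1,\ldots,m\}$ with $|J|=|I_0|$ we get a piece
\[
\big(f^0,\ g\cdot\jac(f^0,J)^2,\ J\big),
\]
whose set we call the \emph{chart} $S^0(J)$. The charts are open in $S^0$, and
they cover it by transversality. The third property above gives
\begin{equation}\label{eq:standard}
S^0\cap S_x\subset S^0(I_0)\qquad\text{for all }x\in\Sigma .
\end{equation}
Passing to a chart multiplies the degrees by $O(m^2)$.

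\subsection{A connectivity result}
Let $\mathcal M\subset S^0$ consist of all critical points of $G$ on $S$,
together with $\Samp$ of the set of critical points of $G$ on $S^0$. The next
statement is a version for pieces of \cite[Theorem 14]{SS11} and
\cite[Proposition 3.4]{BR}, and is proved by the same kind of sweep.

\begin{proposition}\label{prop:connect}
Let $Z=S^0\cup\bigcup_{x\in\mathcal M}S_x$. Two points of $S^0$ in the same
component of $S$ are in the same component of $Z$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:transfer} we take $\R=\RR$. Call $c$ \emph{good} if, for each
component $T$ of $S_{G\le c}$, the set $T\cap S^0$ lies in one component of $Z$.
It suffices to show that every $c$ is good. Values below $\min G$ are good. For
$c'$ slightly larger than $c$, the inclusions $S_{G\le c}\subset S_{G\le c'}$
and $S^0_{G\le c}\subset S^0_{G\le c'}$ of compact semi-algebraic sets induce
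bijections on components. So if $c$ is good, then so are all such $c'$. It
remains to show that $c$ is good when all smaller values are.

Let $B$ be a component of $S_{G<c}$. The set $B\cap S^0$ contains a minimizer of
$G$ on $B$, and by hypothesis it lies in one component $Z_B$ of $Z$. We claim
that
\begin{equation}\label{eq:claim}
\overline B\cap\mathcal M\subset Z_B .
\end{equation}
Let $x\in\overline B\cap\mathcal M$, and let $x_j\in B$ tend to $x$. Let
$K_j\subset B$ be the component of $x_j$ in $(S_{x_j})_{G\le G(x_j)}$. A
minimizer $y_j$ of $G$ on $K_j$ is a local minimizer on the fiber, so
$y_j\in B\cap S^0\subset Z_B$. After passing to a subsequence, the $K_j$
converge in the Hausdorff metric of $S_{G\le c}$ to a topologically connected
subset of $S_x\subset Z$. This subset contains $x$ and a limit point of the
$y_j$. Since $Z_B$ is closed in $S$, \eqref{eq:claim} follows.

Let $T$ be a component of $S_{G\le c}$. We may assume that it is not a single
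point. Since $G$ is a Morse function, $T$ is the union of the closures of some
components $B_1,\ldots,B_q$ of $S_{G<c}$, and these closures meet one another
only at critical points of $G$. By \eqref{eq:claim} and the connectedness of
$T$, all the $Z_{B_i}$ are equal to one component $Z_T$, and
$T\cap\mathcal M\subset Z_T$.

Finally let $C\subset T$ be a component of $S^0_{G\le c}$. If $C$ meets some
$B_i$, then $C\subset Z_T$. Otherwise $G=c$ on $C$, and each point of $C$ is a
local minimizer of $G$ on $S^0$. As $G$ is constant on the components of its
critical set on $S^0$, the set $C$ is one of those components. So $C$ meets
$\mathcal M$, and again $C\subset Z_T$.
\end{proof}

\subsection{The tree and its associated curve}\label{sec:tree}
Fix $L\ge1$ and let $\rho=\lceil m^{1/L}\rceil\ge2$. A \emph{node} consists of a
piece $(f,g,I)$ and a finite set $\Sigma\subset\R^m$ of \emph{sources}. Its
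\emph{marked points} are the $y\in S$ with $\pi_I(y)\in\pi_I(\Sigma)$. In
particular, every source lying in $S$ is marked.

A node of dimension $n\le1$ is a leaf. Otherwise we choose $I_1\subset I$ whose
cardinality is the largest power of $\rho$ strictly less than $n$, carry out the
construction above, and put
\begin{gather*}
\mathcal B_x=\Samp(S^0\cap S_x)\qquad(x\in\Sigma\cup\mathcal M),\\
\Sigma'=\bigcup_{x\in\mathcal M}\mathcal B_x\ \cup\
\bigcup_{J,J'}\Samp\big(S^0(J)\cap S^0(J')\big).
\end{gather*}
The node has the following children.
\begin{itemize}
\item \emph{Left children}: the chart $S^0(I_0)$ with sources
$\Sigma\cup\Sigma'$, and each other chart $S^0(J)$ with sources $\Sigma'$.
\item \emph{Right children}: for each $x\in\Sigma\cup\mathcal M$, the fiber
$S_x$ with sources $\{x\}\cup\mathcal B_x$.
\end{itemize}
The old sources are passed to $S^0(I_0)$ unchanged, which is why their algebraic
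degrees do not grow.

If $\rho^j<n\le\rho^{j+1}$, then a right step brings the dimension down to
$\rho^j$, and at most $\rho-1$ left steps bring it to $\rho^j$ or below. So a
branch has at most $\rho L$ steps, and at most $L$ of them are right steps.

\begin{proposition}\label{prop:tree}
Let $\Gamma$ be the union of the sets at the leaves below a node with set $S$.
Then $\Gamma\subset S$, $\dim\Gamma\le1$, and $\Gamma$ contains the marked
points of the node. Two marked points in the same component of $S$ are joined in
$\Gamma$.
\end{proposition}

\begin{proof}
The first two assertions are clear. We prove the others by induction, the case
of a leaf being trivial. Let
$\mathcal B=\bigcup_{x\in\Sigma\cup\mathcal M}\mathcal B_x$.

Each point of $\mathcal B_x$ is marked in some left child. For $x\in\mathcal M$
this holds since $\mathcal B_x\subset\Sigma'$, and for $x\in\Sigma$ it follows
from \eqref{eq:standard}. The components of the charts form a finite open cover
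of $S^0$. Two of them that meet share a point of $\Sigma'$, which is marked in
both charts. By induction, two points of $\mathcal B$ in the same component of
$S^0$ are therefore joined in $\Gamma$.

Suppose that two components of $S^0$ meet the same component $C$ of a fiber
$S_x$, $x\in\mathcal M$. Then each contains a point of $\mathcal B_x\cap C$, and
these two points are joined by the curve of the right child $S_x$. The
components of $S^0$ and of the fibers are closed in $S$, and distinct fibers are
disjoint. So Proposition \ref{prop:connect} shows that two points of
$\mathcal B$ in the same component of $S$ are joined in $\Gamma$.

Finally let $y$ be marked, say $\pi_I(y)=\pi_I(x)$ with $x\in\Sigma$. Then $y$
is marked in the right child $S_x$. Its component in $S_x$ contains a minimizer
of $G$, hence a point of $S^0$, hence a point of $\mathcal B_x$. By induction,
$y$ lies in $\Gamma$ and is joined to that point.
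\end{proof}

\section{The roadmap algorithm}\label{sec:algorithm}

\subsection{Preliminary definitions and algorithms}\label{sec:prelim}
We use Thom encodings, real univariate representations, the field
$\R\la\eps\ra$ of algebraic Puiseux series and the map $\lim_\eps$ as in
\cite{BPR}. In $\R\la\delta,\eps\ra$, the element $\eps$ is infinitesimal over
$\R\la\delta\ra$. The limit of a closed connected semi-algebraic set which is
bounded over the smaller field is connected \cite[Proposition 12.43]{BPR}.

A \emph{curve segment} in $\R^k$ is the image of a bounded open interval under a
map
\[
t\longmapsto\Big(\frac{f_1}{f_0},\ldots,\frac{f_k}{f_0}\Big)(\theta,t,u(t)).
\]
Here $\theta$ and the endpoints are given by Thom encodings, $u(t)$ is a
continuous root of a polynomial $f(\theta,t,\cdot)$ with a fixed Thom encoding,
and the denominator does not vanish. This is the format of
\cite[Section 7.5]{BR}, with the parameter $t$ regarded as an auxiliary
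coordinate. A \emph{curve of size $N$} is a union of at most $N$ points and
curve segments, described by polynomials of degree at most $N$. Their
coefficients lie in $\D$, or are polynomials of degree at most $N$ in at most
two infinitesimals.

We use the following known algorithms.
\begin{enumerate}
\item[(A1)] \emph{Sampling} \cite[Chapters 12 and 13]{BPR}. Let $S\subset\R^m$
be defined by $O(m)$ equations and a bounded number of strict inequalities, of
degree at most $E\ge2$. One can decide whether $S$ is empty, and compute
$\Samp(S)$, with complexity $E^{O(m)}$. The number and the degrees of the points
are $E^{O(m)}$.
\item[(A2)] \emph{Curve segments.} If moreover $\dim S\le1$, one can write $S$
as a curve of size $E^{O(m)}$, with complexity $E^{O(m)}$. For this, replace
each inequality $g>0$ by an equation $v^2g=1$, make the set bounded by inverse
stereographic projection, and apply \cite[Algorithm 15.2]{BPR} to each
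coordinate.
\item[(A3)] \emph{Operations on curves.} For a curve of size $N$ in $\R^k$, one
can compute its components, a point in each, and a path between two given points
of a component, with complexity $(kN)^{O(1)}$. Its image under a rational map,
and its intersection with a zero set, are found by substitution, with a cost
that is also polynomial in the size and degree of the formulas substituted.
These are questions about one or two segments at a time. They involve a bounded
number of variables, and cylindrical decomposition solves them
\cite[Chapter 11]{BPR}.
\item[(A4)] \emph{Limit of a curve} \cite[Algorithm (Limit of a Curve)]{BRSS}.
The limit of a curve of size $N$ in $\R\la\eps\ra^k$, bounded over $\R$, is a
curve of size $(kN)^{O(1)}$, and is computed with complexity $(kN)^{O(1)}$. For
two infinitesimals we apply this twice. For an unbounded curve, the limit means
the set of limits of its bounded points. It is computed by passing to the sphere
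through inverse stereographic projection.
\end{enumerate}
These algorithms are built from sign tests and determinants, and so can be run
without divisions. The ring elements they compute are integer polynomials in the
input coefficients, of degree $E^{O(m)}$ for (A1) and (A2), and $(kN)^{O(1)}$
for (A3) and (A4); see \cite[Remark 7.16 and Section 7.5]{BR}.

We have to run (A1) and (A2) over iterated algebraic extensions. The next
definition controls the degrees in the infinitesimals.

\begin{definition}
A \emph{tower} is a triangular Thom encoding given by polynomials
$F_i\in\D[\delta,\eps][T_1,\ldots,T_i]$, $1\le i\le j$, with $F_i$ monic of
degree $n_i$ in $T_i$, together with a weight $W_i\ge0$ for each $T_i$. The
infinitesimals have weight $1$, and we require that $F_i$ has weighted degree at
most $n_iW_i$. The \emph{rank} of the tower is $n_1\cdots n_j$. Elements over
the tower are stored as remainders modulo the $F_i$, and their \emph{weight} is
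their weighted degree.
\end{definition}

\begin{lemma}\label{lem:tower}
Consider a tower with $j$ variables and rank $N$, and let
$W\ge\max(2,W_1,\ldots,W_j)$.
\begin{enumerate}
\item A ring operation or a sign test on elements of weight at most $W$ has
complexity $(jNW)^{O(1)}$. So has the computation of a real univariate
representation, over $\D[\delta,\eps]$, of the point encoded by the tower.
\item Suppose a point has a real univariate representation of degree at most $n$
over the tower, with coefficients of weight at most $W$. Then it has homogeneous
coordinates of weight at most $(n+1)W$ over a tower of rank at most $nN$, which
has one more variable, of weight $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient by the $F_i$ is free of rank $N$ over $\D[\delta,\eps]$. Reduction
modulo $F_i$ does not increase weights. So the multiplication table, which we
compute one variable at a time, has entries of degree $O(jNW)$ in $\delta,\eps$.
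Given this table, sign determination by Hermite forms and the computation of
univariate representations are linear algebra of size $(jN)^{O(1)}$
\cite[Chapter 12]{BPR}. This proves (1).

For (2), let the point be defined by a root $u$ of $a_qU^q+\cdots+a_0$, where
$q\le n$ and $a_q$ has non-zero value. Then $a_qu$ is a root of
$T^q+\sum_{i<q}a_ia_q^{q-1-i}T^i$, which has weighted degree at most $qW$ when
$T$ has weight $W$. Substitute $T/a_q$ for $U$ in the coordinates, and multiply
them by $a_q^n$.
\end{proof}

\subsection{Computation of the tree}

\begin{algorithm}[Curve in an Open Set]\label{alg:open}\leavevmode
\begin{itemize}
\item \textbf{Input}: an integer $L\ge1$; a tower of rank $N$ with two variables
of weight $0$; a polynomial $g$ in $Y_1,\ldots,Y_m$ over this tower, of degree
at most $e$ and with coefficients of weight at most $2$; a set $\Sigma$ of two
points of $\{0,1\}^m$ at which $g>0$.
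\item \textbf{Output}: a curve $\Gamma$ with $\Sigma\subset\Gamma\subset\{g>0\}$,
which joins the two points if they lie in the same component of $\{g>0\}$.
\item \textbf{Complexity and size}: $N^{O(1)}(m^{Lm^{1/L}}e)^{O(Lm)}$.
\item \textbf{Step 1}. Build the tree of Section \ref{sec:tree} whose root is
the piece $(\emptyset,g,\{1,\ldots,m\})$ with sources $\Sigma$. Find each $w_i$
by testing $0,1,2,\ldots$ with (A1), treating the fibers separately. Compute
$\mathcal M$, the $\mathcal B_x$ and $\Sigma'$ with (A1). Critical points are
described with Lagrange multipliers.
\item \textbf{Step 2}. Apply (A2) at each leaf. Rewrite the result over a single
algebraic number by Lemma \ref{lem:tower}(1), and output the union.
\end{itemize}
\end{algorithm}

\begin{proof}[Proof of correctness]
This is Proposition \ref{prop:tree}, over the field $\R\la\delta,\eps\ra$.
\end{proof}

\begin{proof}[Proof of complexity and size bounds]
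A branch has at most $\rho L$ steps. So all systems given to (A1) and (A2) have
$O(m)$ variables and degree at most $E=m^{O(\rho L)}e$. We take
$E\ge m^{\rho L}$, and put $H=E^m$.

At each node, the sets $\mathcal M$, $\mathcal B_x$ and $\Sigma'$ have
$H^{O(1)}$ elements. A step adds at most this many sources, so each node has
$H^{O(1)}$ sources. A function is constant on each component of its critical
set, so only $H^{O(1)}$ values are excluded for each $w_i$. Thus a node makes
$H^{O(1)}$ calls to (A1). It has at most $2^m$ left children and $H^{O(1)}$
right children. Since a branch has at most $L$ right steps, the number of nodes
is
\[
2^{O(m\rho L)}H^{O(L)}=H^{O(L)} .
\]

Each node carries a tower over which its polynomials are defined. We maintain
the property that each source, and each point of $\mathcal M$, is obtained by at
most two successive calls to (A1) over this tower. A left child keeps the tower
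of its parent. Its old sources are unchanged, and each point of $\Sigma'$ needs
at most two calls. The right child $S_x$ extends the tower by the at most two
roots defining $x$, using Lemma \ref{lem:tower}(2). Over the new tower, $x$
needs no call and the points of $\mathcal B_x$ need one.

A left step therefore keeps the rank, and multiplies the bound on the weights of
the coefficients by $m^{O(1)}$. A right step multiplies the rank and this bound
by $H^{O(1)}$. Hence every tower used has $O(L)$ variables and rank $NH^{O(L)}$,
and all weights are $H^{O(L)}$. By Lemma \ref{lem:tower}(1), the total
complexity and the size of the output are $N^{O(1)}H^{O(L)}$. This is the stated
bound, as $\rho\le2m^{1/L}$.
\end{proof}

\subsection{Connecting paths and roadmaps}
Let $P=p(Q)$, $V$ and $\Theta$ be as in Theorem \ref{thm:main}. The map
$(Q,X_1,|X|^2)$ is partly quadratic. From now on, $\phi:\R^\ell\to\R^k$ is the
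map attached to it by Theorem \ref{thm:reduction}. It is given by the same
formula over every real closed extension of $\R$. We never expand $P$ in the
variables $X$: substitutions are made first in $Q$ and then in $p$.

\begin{algorithm}[Connecting Path]\label{alg:path}\leavevmode
\begin{itemize}
\item \textbf{Input}: $p,Q,L$, and points $a,b\in V$ with real univariate
representations of degrees $D_1,D_2$.
\item \textbf{Output}: a path from $a$ to $b$ in $V$, or the answer that there
is none.
\item \textbf{Complexity and size}: $(D_1D_2\Theta)^{O(1)}$.
\item \textbf{Step 1}. Over $\R\la\delta,\eps\ra$, put
\[
g=\eps(1-\delta|X|^2)-P^2 .
\]
Apply Algorithm \ref{alg:open} to $g\circ\Phi_{a,b}$, with denominators cleared
by a positive factor, and to the points $(1,0,0)$, $(0,1,0)$. Let $\Gamma$ be
the output.
\item \textbf{Step 2}. Compute $\Gamma'=\lim_\eps\Phi_{a,b}(\Gamma)$ by (A3) and
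(A4). If $a$ and $b$ are not joined in $\Gamma'$, answer that there is no path.
Otherwise extract a path from $\Gamma'$.
\item \textbf{Step 3}. Verify with (A3) that this description defines a path
from $a$ to $b$ on which $P=0$, and record the non-zero polynomials of
$\D[\delta]$ whose signs are tested. Using Cauchy's bound, replace $\delta$ by a
positive quotient of elements of $\D$ smaller than all their positive roots (as
in \cite[Algorithm 9]{BR}). Output the resulting path.
\end{itemize}
\end{algorithm}

\begin{proof}[Proof of correctness]
The set $U=\{g>0\}$ is the preimage of an open set under $(Q,X_1,|X|^2)$. It
contains $a$ and $b$, it is bounded over $\R\la\delta\ra$, and $P^2<\eps$ on it.
So $\Gamma'$ is contained in the extension of $V$ to $\R\la\delta\ra$. Extension
preserves components. Hence, if $a$ and $b$ are joined in $\Gamma'$, they are
joined in $V$.

Conversely, a path from $a$ to $b$ in $V$ is bounded over $\R$, so its extension
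lies in $U$. By Theorem \ref{thm:reduction}(2), the curve $\Gamma$ contains a
path from $(1,0,0)$ to $(0,1,0)$. The limit of its image is a connected subset
of $\Gamma'$ containing $a$ and $b$.

The substitution in Step 3 preserves every sign used in the verification. So the
output is a path from $a$ to $b$ in $V$.
\end{proof}

\begin{proof}[Proof of complexity and size bounds]
The construction in Lemma \ref{lem:tower}(2) defines $a$ and $b$ over a tower of
rank at most $D_1D_2$. It involves no infinitesimal, so its weights can be taken
to be $0$. The polynomial $g\circ\Phi_{a,b}$ has $m=\ell+2=O(s)$ variables and
degree $e=O(skd^3)$. Since $m^{1/L}=O(s^{1/L})$, Step 1 has complexity
$(D_1D_2\Theta)^{O(1)}$. Steps 2 and 3 apply (A3) and (A4) a bounded number of
times, and each application has polynomial cost.
\end{proof}

\begin{algorithm}[Roadmap]\label{alg:roadmap}\leavevmode
\begin{itemize}
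\item \textbf{Input}: $p,Q,L$ and $\mathcal A$ as in Theorem \ref{thm:main}.
\item \textbf{Output}: a roadmap of $V$ containing $\mathcal A$.
\item \textbf{Complexity}: $(1+\sum_iD_i^{O(1)})\Theta^{O(1)}$.
\item \textbf{Step 1}. Over $\R\la\eps,\zeta\ra$, put
\begin{gather*}
G_t(X)=|X|^2+\eps^{-1}\big(P^2+(X_1-t)^2\big),\\
F(t,w)=G_t(\phi(w))+\zeta\sum_{i=1}^\ell w_i^{\,e},
\end{gather*}
where $e$ is the least even integer larger than the degree of $G_t(\phi(w))$.
Apply (A2) to the set $C$ of those $(t,w)$ at which $\partial F/\partial w_i=0$
for all $i$.
\item \textbf{Step 2}. Compute the image of $C$ under $(t,w)\mapsto\phi(w)$,
then its limit in $\R^k$, and then the intersection $\Gamma_0$ of this limit
with $V$. Compute $\mathcal S=\Samp(\Gamma_0)$ by (A3).
\item \textbf{Step 3}. Apply Algorithm \ref{alg:path} to each pair in
$(\mathcal S\cup\mathcal A)\times\mathcal S$. Output the union of $\Gamma_0$ and
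of the paths found.
\end{itemize}
\end{algorithm}

\begin{proof}[Proof of correctness]
For each $t$, the equations $\partial F/\partial w_i=0$ have leading forms
$e\zeta w_i^{e-1}$, so they have finitely many solutions. Hence $\dim C\le1$.

We show that $\Gamma_0$ satisfies $\mathrm{RM}_2$. Let $a\in V$ and $t=a_1$. The
set $U=\{G_t<|a|^2+1\}\subset\R\la\eps\ra^k$ contains $a$. By Theorem
\ref{thm:reduction}(1), there is $w^0\in\R\la\eps\ra^\ell$ such that $\phi(w^0)$
is joined to $a$ in $U$. As $\zeta$ is infinitesimal over $\R\la\eps\ra$, we
have $F(t,w^0)<|a|^2+1$.

The component of $w^0$ in $\{w\mid F(t,w)\le F(t,w^0)\}$ is closed and bounded
in $\R\la\eps,\zeta\ra^\ell$. Let $w^1$ minimize $F(t,\cdot)$ on it. Then $w^1$
is a local minimizer of $F(t,\cdot)$, so $(t,w^1)\in C$. Since
$G_t\circ\phi\le F(t,\cdot)$, the point $\phi(w^1)$ is joined to $a$ by a path
on which $G_t<|a|^2+1$. This path is bounded over $\R$, and $P$ and $X_1-t$ are
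infinitesimal on it. Its limit is thus a connected subset of $V\cap\{X_1=t\}$
containing $a$ and a point of $\Gamma_0$. This proves $\mathrm{RM}_2$.

In particular, $\mathcal S$ meets every component of $V$. Within each component,
Step 3 joins all the components of $\Gamma_0$ and all the points of
$\mathcal A$, and each path added ends in $\mathcal S$. This proves
$\mathrm{RM}_1$.
\end{proof}

\begin{proof}[Proof of complexity]
The polynomial $\eps F$ has $O(s)$ variables and degree $(kd)^{O(1)}$. So Steps
1 and 2 have complexity $(kd)^{O(s)}$, which also bounds the number and the
degrees of the points of $\mathcal S$. Now add up the costs of the calls to
Algorithm \ref{alg:path}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:geodesic}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first and third assertions are given by Algorithms \ref{alg:roadmap} and
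\ref{alg:path}. For the second, run Algorithm \ref{alg:roadmap} with
$\mathcal A=\emptyset$. Its Step 3 partitions $\mathcal S$ into one class for
each component of $V$. For \eqref{eq:two}, note that $s^{1/L}\le2$ when
$L=\lceil\log s\rceil$, and that $s^{1/L}\log s=O(s^c)$ when
$L=\lceil2/c\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geodesic}]
Apply Algorithm \ref{alg:path} with $\D=\RR$ and $D_1=D_2=1$. Each curve segment
of the output is a rational image of an arc of a plane curve, with all degrees
$\Theta^{O(1)}$. So the output lies on an algebraic curve of degree
$N=\Theta^{O(1)}$. Choose an injective path in the output between the two
points. Along it, each coordinate takes all but finitely many values of $[-1,1]$
at most $N$ times, and so has total variation at most $2N$. The length of the
path is therefore at most $2kN$.
\end{proof}

\begin{thebibliography}{99}

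\bibitem{Agrachev} A.~A. Agrachev, \emph{Topology of quadratic maps and Hessians
of smooth maps}, J. Soviet Math. 49 (1990), 990--1013.

\bibitem{Bar93} A.~I. Barvinok, \emph{Feasibility testing for systems of real
quadratic equations}, Discrete Comput. Geom. 10 (1993), 1--13.

\bibitem{Bar97} A.~I. Barvinok, \emph{On the Betti numbers of semialgebraic sets
defined by few quadratic inequalities}, Math. Z. 225 (1997), 231--244.

\bibitem{Basu} S. Basu, \emph{Computing the top Betti numbers of semialgebraic
sets defined by quadratic inequalities in polynomial time}, Found. Comput. Math.
8 (2008), 45--80.

\bibitem{BPaR} S. Basu, D.~V. Pasechnik and M.-F. Roy, \emph{Computing the Betti
numbers of semi-algebraic sets defined by partly quadratic systems of
polynomials}, J. Algebra 321 (2009), 2206--2229.

\bibitem{BPR00} S. Basu, R. Pollack and M.-F. Roy, \emph{Computing roadmaps of
semi-algebraic sets on a variety}, J. Amer. Math. Soc. 13 (2000), 55--82.

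\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real
Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BR} S. Basu and M.-F. Roy, \emph{Divide and conquer roadmap for
algebraic sets}, Discrete Comput. Geom. 52 (2014), 278--343. Numbering as in
arXiv:1305.3211.

\bibitem{BRSS} S. Basu, M.-F. Roy, M. Safey El Din and \'E. Schost, \emph{A baby
step--giant step roadmap algorithm for general algebraic sets}, Found. Comput.
Math. 14 (2014), 1117--1172.

\bibitem{Browder} F.~E. Browder, \emph{On continuity of fixed points under
deformations of continuous mappings}, Summa Brasil. Math. 4 (1960), 183--191.

\bibitem{Canny} J. Canny, \emph{The Complexity of Robot Motion Planning}, MIT
Press, 1988.

\bibitem{DK} D. D'Acunto and K. Kurdyka, \emph{Bounds for gradient trajectories
and geodesic diameter of real algebraic sets}, Bull. London Math. Soc. 38
(2006), 951--965.

\bibitem{GP} D. Grigoriev and D.~V. Pasechnik, \emph{Polynomial-time computing
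over quadratic maps I: sampling in real algebraic sets}, Comput. Complexity 14
(2005), 20--52.

\bibitem{PSS} R. Pr\'ebet, M. Safey El Din and \'E. Schost, \emph{Computing
roadmaps in unbounded smooth real algebraic sets II: algorithm and complexity},
arXiv:2402.03111.

\bibitem{SS11} M. Safey El Din and \'E. Schost, \emph{A baby steps/giant steps
probabilistic algorithm for computing roadmaps in smooth bounded real
hypersurface}, Discrete Comput. Geom. 45 (2011), 181--220.

\bibitem{SS17} M. Safey El Din and \'E. Schost, \emph{A nearly optimal algorithm
for deciding connectivity queries in smooth and bounded real algebraic sets},
J. ACM 63 (2017), Art. 48.

\end{thebibliography}

\end{document}
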